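\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\M}{\mathbf{M}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Supercaloric functions and their Riesz measures]{Supercaloric functions and their Riesz measures for the parabolic $p$-Laplace equation in the whole fast diffusion range}
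\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify $p$-supercaloric functions for every $1<p<2$, including the subcritical case $1<p\le\frac{2n}{n+1}$.
Such a function either has locally bounded mass and solves a measure data problem, or it has infinite mass near some point at all later times.
For the first class we obtain optimal local integrability of the function and its gradient.
In the subcritical case the optimal spaces are $L^1$ and the Lorentz space $L^{p/2,p}$.
Our main result identifies the measures that occur.
A nonnegative Radon measure is an admissible source, or an admissible initial value, if and only if its spatial projection vanishes on the sets of zero Bessel capacity $C_{p,1/(2-p)}$.
For the second class we obtain the best constant in the blow-up rate in the supercritical case.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns unbounded supersolutions to the parabolic $p$-Laplace equation
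\begin{equation}\label{eqn}
\partial_tu-\Delta_pu=0,\qquad \Delta_pu=\div\left(|\nabla u|^{p-2}\nabla u\right),
\end{equation}
in a cylinder $\Omega_T=\Omega\times(0,T)$, where $\Omega\subset\R^n$ is open and $1<p<2$.
We work with $p$-supercaloric functions, which are defined through the comparison principle and carry no integrability assumption, see Definition \ref{d.super}.
The bounded ones are weak supersolutions by Kinnunen and Lindqvist \cite{KL}, Korte et al.\ \cite{KKP} and Giri et al.\ \cite{GKM}.
For $p>2$, Kuusi et al.\ \cite{KLP} discovered that the unbounded ones fall into two classes.

Giri et al.\ \cite{GKM} proved a dichotomy in the supercritical case $p_c<p<2$, where $p_c=\frac{2n}{n+1}$.
Either $u\in L^q_{\loc}$ for all $q<p-1+\frac pn$ and $\nabla u\in L^q_{\loc}$ for all $q<p-\frac n{n+1}$, or $u\notin L^{n(2-p)/p}_{\loc}$.
The two classes are modelled on the Barenblatt solutions
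\begin{equation}\label{barenblatt}
U_a(x,t)=(\lambda t)^{-\frac n\lambda}\left(a+\tfrac{2-p}p(\lambda t)^{-\frac p{\lambda(p-1)}}|x|^{\frac p{p-1}}\right)^{-\frac{p-1}{2-p}},
\qquad a>0,\quad\lambda=n(p-2)+p,
\end{equation}
and on their increasing limit as $a\to0$, the infinite point source solution
\begin{equation}\label{ipss}
U_0(x,t)=\left(\frac{c_*t}{|x|^p}\right)^{\frac1{2-p}},\qquad c_*=\lambda\left(\tfrac p{2-p}\right)^{p-1}.
\end{equation}
Neither model exists in the subcritical case $1<p\le p_c$, where $\lambda\le0$, and this case was left open in \cite{GKM}.
Moring and Scheven \cite{MS} proved the supercritical dichotomy for the porous medium equation and noted that the subcritical questions remain open for both equations.

We treat the whole range $1<p<2$.
By Theorems \ref{t.B} and \ref{t.M}, every $p$-supercaloric function $u$ satisfies exactly one of the following alternatives.
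In the first, $u\in L^\infty_{\loc}(0,T;L^1_{\loc}(\Omega))$ and there is a nonnegative Radon measure $\mu$, the Riesz measure of $u$, such that
\begin{equation}\label{measure}
\partial_tu-\Delta_pu=\mu
\end{equation}
in the sense of distributions. Moreover,
\begin{equation}\label{endpoints}
\begin{cases}
u\in L_{\loc}^{p-1+\frac pn,\infty}(\Omega_T)\ \text{ and }\ \nabla u\in L_{\loc}^{p-\frac n{n+1},\infty}(\Omega_T),&p_c<p<2,\\[2pt]
\nabla u\in L_{\loc}^{\frac p2,p}(\Omega_T),&1<p\le p_c.
\end{cases}
\end{equation}
In the second, there is a point $(x_0,t_0)$ such that $u(\cdot,t)$ has infinite integral over every ball centred at $x_0$ for every $t>t_0$.
If $p>p_c$, then in addition
\[
\liminf_{x\to x_0}|x-x_0|^{\frac p{2-p}}u(x,t)\ge\big(c_*(t-t_0)\big)^{\frac1{2-p}}\qquad\text{for every }t\in(t_0,T).
\]
All of these conclusions are optimal.
In particular, for $p\le p_c$ there is no gap between the classes, even in the scale of Orlicz spaces, and the gradient of a function in the first class need not belong to $L^{p/2}_{\loc}$.
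See Examples \ref{ex.nogap}, \ref{ex.gradient} and \ref{ex.nogap2}.

The new feature of the subcritical case is that a concentrated source may fail to diffuse, so that not every measure can occur in \eqref{measure}.
Our main result, Theorem \ref{t.main}, determines exactly which ones do.
Let $\mu$ be a nonnegative Radon measure on $\Omega\times[0,T)$, whose part at $t=0$ plays the role of the initial value.
Then \eqref{measure} has a nonnegative, locally integrable, $p$-supercaloric solution if and only if
\begin{equation}\label{condition}
\mu\big(E\times[0,T)\big)=0\quad\text{for every compact }E\subset\Omega\text{ with }C_{p,\frac1{2-p}}(E)=0.
\end{equation}
Here $C_{\alpha,s}$ is the Bessel capacity.
The condition is empty for $p>p_c$.
For $p\le p_c$ the borderline Hausdorff dimension of $E$ is $n-\frac p{2-p}$.
Nothing is assumed about the behaviour of $\mu$ in time or its growth near $\partial\Omega$.

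For the equation $\partial_tu=\Delta u^m$ with $m\le\frac{n-2}n$, Brezis and Friedman \cite{BF} showed that a Dirac mass is not an admissible initial value, and Pierre \cite{Pi} characterized the admissible initial measures by the capacity $C_{2,1/(1-m)}$.
Corollary \ref{c.main} is the counterpart of Pierre's theorem for \eqref{eqn}, where the linear potential theory of the Laplacian is not available.
For \eqref{eqn} with $1<p<2$, DiBenedetto and Herrero \cite{DH} solved the Cauchy problem for locally integrable data and proved that nonnegative solutions have measures as initial traces.
In the elliptic theory, Bidaut-V\'eron et al.\ \cite{BNV} solved $-\Delta_pu+u^q=\nu$ for measures that vanish on the sets of zero capacity $C_{p,q/(q+1-p)}$.
The case $q=1$ is an implicit time step for \eqref{eqn} and gives the capacity in \eqref{condition}.
The supercritical exponents in \eqref{endpoints} are familiar from measure data problems, see Baroni \cite{Ba} and Park \cite{Pa}.
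Our proofs of the weak type bounds and of the convergence of gradients follow the truncation method of B\'enilan et al.\ \cite{B6}.

The necessity of \eqref{condition} follows from a Caccioppoli estimate, a covering argument and the maximal function theorem.
For the sufficiency we have to show that approximate solutions are uniformly integrable, although there is no smoothing effect.
The regularizing effect of B\'enilan and Crandall \cite{BC} allows us to bound a time slice, up to a small error in $L^1$, by its own elliptic Wolff potential.
A supremum estimate that is uniform in the length of the time interval then bounds this potential by the Wolff potential of the spatial projection of $\mu$.
This argument uses the homogeneity of $\Delta_p$, and we make no claim for more general operators.
We do not address uniqueness.

\section{Supercaloric functions and capacity}

Throughout, $1<p<2$ and
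\[
A(\xi)=|\xi|^{p-2}\xi,\qquad d=n-\tfrac p{2-p},\qquad H_\delta(s)=\min\{s_+/\delta,1\}.
\]
Thus $d\ge0$ if and only if $p\le p_c$, and in that case $p<n$.
All measures are nonnegative.
Constants denoted by $c$ depend only on $n$ and $p$, while those denoted by $C$ may depend on other fixed data.
Results stated for $\Omega_T$ hold for any time interval.
We write $f^*$ for the decreasing rearrangement of $|f|$.
The Lorentz space $L^{a,b}$ consists of the functions $f$ for which $s^{1/a}f^*(s)$ belongs to $L^b((0,\infty),\mathrm ds/s)$.

A function $u\in L^p_{\loc}(0,T;W^{1,p}_{\loc}(\Omega))$ is a weak supersolution to \eqref{eqn} if the distribution $\partial_tu-\div A(\nabla u)$ is nonnegative, and a weak solution if it vanishes.
This distribution is then a Radon measure, called the Riesz measure of $u$.

\begin{defin}\label{d.super}
A function $u\colon\Omega_T\to(-\infty,\infty]$ is $p$-supercaloric if it is lower semicontinuous, is finite in a dense set, and has the following property.
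Whenever $Q\Subset\Omega_T$ is a space-time box and $h\in C(\overline Q)$ is a weak solution in $Q$ with $h\le u$ on the parabolic boundary of $Q$, we have $h\le u$ in $Q$.
\end{defin}

We collect the known results that we need.
For (i)--(iii) we refer to \cite[Section 2]{GKM}, and for (iv) to Liao \cite[Theorem 2.3]{Li} and Avelin and Parviainen \cite[Section 2.2]{AP}.
Part (v) is in \cite[Chapter IV, Theorem 1.1]{Di} and part (vi) is \cite[Proposition A.1.1]{DGV}.

\begin{theo}\label{t.known}
Let $1<p<2$.
\begin{itemize}
\item[(i)] The class of $p$-supercaloric functions is closed under minima and under increasing limits that are finite in a dense set. A nonnegative $p$-supercaloric function remains $p$-supercaloric when it is extended by zero to $t\le0$.
\item[(ii)] Locally bounded $p$-supercaloric functions are weak supersolutions. The class of weak supersolutions is closed under minima and under uniformly bounded almost everywhere limits.
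\item[(iii)] Let $B$ be a ball. For continuous data on the parabolic boundary of $B\times(t_1,t_2)$ there is a unique weak solution $h\in C(\overline B\times[t_1,t_2])$. If $u$ is $p$-supercaloric in a neighbourhood of $\overline B\times[t_1,t_2]$ and $h\le u$ on the parabolic boundary, then $h\le u$ in $B\times(t_1,t_2)$.
\item[(iv)] If $u$ is a locally bounded weak supersolution, then its essential lower limit $u_*$ is $p$-supercaloric and $u_*=u$ almost everywhere.
\item[(v)] Bounded weak solutions to $\partial_tu-\Delta_pu=f$ with $f\in L^\infty$ are locally H\"older continuous. If $h$ is a weak solution to \eqref{eqn} in $B(0,1)\times(-1,0)$ with $|h|\le L$, then its modulus of continuity in $B(0,\frac12)\times(-\frac12,0)$ depends only on $n$, $p$ and $L$.
\item[(vi)] If $h\ge0$ is a continuous weak solution in $\Omega_T$, $B(x_0,2r)\Subset\Omega$ and $s,t\in(0,T)$, then
\[
\int_{B(x_0,r)}h(x,s)\d x\le c\int_{B(x_0,2r)}h(x,t)\d x+c\,r^d|t-s|^{\frac1{2-p}}.
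\]
\end{itemize}
\end{theo}

For a $p$-supercaloric function $u$ we write $u_k=\min\{u,k\}$ and set $\nabla u=\lim_{k\to\infty}\nabla u_k$.
Then $\nabla u=\nabla u_k$ almost everywhere in $\{u\le k\}$.

Two standard test function computations are used repeatedly.
Let $v$ be a locally bounded weak supersolution and let $\Theta\in C^2$ be nondecreasing on an interval containing the range of $v$.
Testing with $\Theta'(v)\psi$, after a Steklov averaging in time, gives
\begin{equation}\label{chain}
-\iint\Theta''(v)|\nabla v|^p\psi\d x\d t\le\iint\big(-\Theta(v)\partial_t\psi+\Theta'(v)A(\nabla v)\cdot\nabla\psi\big)\d x\d t
\end{equation}
for every nonnegative $\psi\in C^1_0$.
Next, let $v,h\in C(\overline B\times[t_1,t_2])$ be weak solutions to $\partial_tv-\Delta_pv=f$, with $0\le f\in L^\infty$, and to \eqref{eqn}, respectively.
Assume that $v\le h$ on $\partial B\times[t_1,t_2]$.
The function $H_\delta(v-h-\eps)$ vanishes near the lateral boundary.
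Testing the difference of the equations with it and letting $\delta,\eps\to0$, we obtain
\begin{equation}\label{L1comp}
\int_B(v-h)_+(x,t)\d x\le\int_B(v-h)_+(x,t_1)\d x+\int_{t_1}^t\int_Bf\d x\d s,\qquad t_1\le t\le t_2.
\end{equation}

We turn to the capacity.
With $\mathbf G_p$ the Bessel kernel of order $p$, let
\[
\Capa(E)=C_{p,\frac1{2-p}}(E)=\inf\left\{\int_{\R^n}f^{\frac1{2-p}}\d x:f\ge0,\ \mathbf G_p*f\ge1\text{ on }E\right\}.
\]
We call a measure on $\Omega$ \emph{diffuse} if it vanishes on all compact sets of zero capacity.
We call a measure on a cylinder $\Omega\times I$ diffuse if it vanishes on $E\times I$ for all such sets $E$.
For a measure $\nu$ on $\R^n$ we use the potentials
\[
\W^R\nu(x)=\int_0^R\left(\frac{\nu(B(x,r))}{r^{n-p}}\right)^{\frac1{p-1}}\frac{\mathrm dr}r,
\qquad
\V\nu(x)=\int_0^1\left(\frac{\nu(B(x,r))}{r^d}\right)^{\frac{2-p}{p-1}}\frac{\mathrm dr}r,
\]
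and the maximal function $\M\nu(x)=\sup_{0<r\le1}r^{p-n}\nu(B(x,r))$.
The next result combines the dual definition of capacity with the inequalities of Muckenhoupt--Wheeden and Wolff, see \cite[Theorems 2.2.7, 3.6.2 and 4.5.2]{AH}.

\begin{theo}\label{t.cap}
Let $1<p\le p_c$ and let $E\subset\R^n$ be compact. The following are equivalent:
\begin{itemize}
\item[(i)] $\Capa(E)>0$,
\item[(ii)] $E$ supports a finite measure $\sigma\ne0$ with $\int\V\sigma\d\sigma<\infty$,
\item[(iii)] $E$ supports a finite measure $\sigma\ne0$ with $\M\sigma\in L^{\frac1{p-1}}(\R^n)$.
\end{itemize}
\end{theo}

If $p>p_c$, then every nonempty set has positive capacity, see \cite[Section 2.6]{AH}, and $\V\nu$ is bounded for every finite measure $\nu$.

\begin{lem}\label{l.diffuse}
Let $1<p<2$ and let $\nu$ be a finite measure with compact support in $\R^n$.
If $\nu$ is diffuse, then $\V\nu<\infty$ $\nu$-almost everywhere.
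If $\int\V\nu\d\nu<\infty$, then $\nu$ is diffuse and $\W^1\nu\in L^1(\R^n)$.
\end{lem}

\begin{proof}
For the first claim we may assume that $p\le p_c$.
If it fails, there is a compact set $E\subset\{\V\nu=\infty\}$ with $\nu(E)>0$, and hence with $\Capa(E)>0$.
Take $\sigma$ as in Theorem \ref{t.cap}\,(ii).
By the differentiation theorem for Radon measures, $\sup_{r>0}\nu(B(x,r))/\sigma(B(x,r))<\infty$ for $\sigma$-almost every $x$.
Since $\V\sigma<\infty$ $\sigma$-almost everywhere, the same is true of $\V\nu$.
This contradicts the choice of $E$.

If $\int\V\nu\d\nu<\infty$, then Theorem \ref{t.cap}, applied to restrictions of $\nu$, shows that $\nu$ is diffuse.
By Fubini's theorem,
\[
\int_{\R^n}\nu(B(x,r))^{\frac1{p-1}}\d x\le c\,r^n\int\nu(B(y,2r))^{\frac{2-p}{p-1}}\d\nu(y).
\]
Since $n-\frac{n-p}{p-1}=-d\,\frac{2-p}{p-1}$, an integration in $r$ gives $\W^1\nu\in L^1(\R^n)$.
\end{proof}

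Finally, let $D$ be a ball and let $z\in W^{1,p}_0(D)$ solve $-\Delta_pz=g$ with $0\le g\in L^\infty(D)$.
The estimate of Kilpel\"ainen and Mal\'y \cite{KM}, in the global form given by Phuc and Verbitsky \cite[Section 2]{PV}, states that
\begin{equation}\label{wolff}
0\le z\le c\,\W^{2\operatorname{diam}D}g\quad\text{in }D,
\end{equation}
where $g$ is extended by zero.
For $n=1$ this is immediate from $|z'|^{p-1}\le\|g\|_{L^1}$.

\section{Locally integrable supercaloric functions}

Here we study the first alternative, beginning with an example which shows that local integrability does not improve itself in the subcritical case.

\begin{example}\label{ex.nogap}
Let $1<p\le p_c$ and $\Gamma(x)=|x|^{-\frac{n-p}{p-1}}$.
The function $\Gamma$ is $p$-superharmonic, and hence $p$-supercaloric as a function of $(x,t)$.
So is $g(\Gamma)$ for every continuous, concave and nondecreasing $g\colon[0,\infty)\to[0,\infty)$.
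Indeed, $g(\Gamma)$ is lower semicontinuous and is an infimum of functions $a\Gamma+b$ with $a>0$.

Let $B=B(0,1)$.
Since $\frac{n-p}{p-1}\ge n$, we have $N_k=\int_B\min\{\Gamma,k\}\d x\to\infty$.
The functions $w_k=\min\{\Gamma,k\}/N_k$ have integral one over $B$ and tend to zero almost everywhere.
Thus $\int_{B\cap\{w_k>L\}}w_k\d x\to1$ for every $L>0$.
Let $\Phi\ge0$ be any nondecreasing function with $\Phi(s)/s\to\infty$ as $s\to\infty$.
We can choose $k_j$ with $\int_B\Phi(2^{-j}w_{k_j})\d x\ge j$.
Then $u=\sum_j2^{-j}w_{k_j}$ has the form $g(\Gamma)$.
It is $p$-supercaloric and locally integrable, but $\Phi(u)$ is not locally integrable.
\end{example}

The $L^1$ Harnack inequality holds for $p$-supercaloric functions in one time direction.
The proof is the Poisson modification used in \cite[Lemma 4.5]{GKM}.

\begin{lem}\label{l.mass}
Let $1<p<2$ and let $u\ge0$ be $p$-supercaloric in $\Omega_T$.
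If $B(x_0,3r)\Subset\Omega$ and $0<s<t<T$, then
\[
\int_{B(x_0,r)}u(x,s)\d x\le c\int_{B(x_0,2r)}u(x,t)\d x+c\,r^d(t-s)^{\frac1{2-p}}.
\]
\end{lem}

\begin{proof}
Fix $t'\in(t,T)$ and continuous functions $\psi_i\ge0$ that increase to $u$ on $\overline B(x_0,3r)\times[s,t']$.
Let $h_i$ be the solution in $B(x_0,3r)\times(s,t')$ with boundary values $\psi_i$.
Then $0\le h_i\le u$.
Apply Theorem \ref{t.known}\,(vi) to $h_i$ at the times $s+\delta$ and $t$, and let first $\delta\to0$ and then $i\to\infty$.
\end{proof}

In the following Caccioppoli estimate it is essential that $\kappa$ is free and that the exponent
\[
\gamma=(3-p)(p-1)=1-(2-p)^2
\]
is smaller than one.

\begin{lem}\label{l.cacc}
Let $1<p<2$ and let $v\ge0$ be a locally bounded weak supersolution in $\Omega_T$ with Riesz measure $\mu$.
For every $\kappa>0$ and every nonnegative $\ph\in C_0^\infty(\Omega_T)$,
\begin{equation}\label{cacc}
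\begin{split}
\int\ph^p\d\mu&+\iint|\nabla v|^{p-1}\ph^{p-1}|\nabla\ph|\d x\d t\\
&\le c\iint(v+\kappa)|\partial_t\ph^p|\d x\d t+c\,\kappa^{p-1}\iint\Big(1+\frac v\kappa\Big)^\gamma|\nabla\ph|^p\d x\d t.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Let $w=1+v/\kappa$ and denote the second term on the left by $J$.
We apply \eqref{chain} with $\psi=\ph^p$ and $\Theta(v)=\kappa w^{p-1}/(p-1)$.
Since $w\ge1$, this gives
\[
\frac{2-p}\kappa\iint w^{p-3}|\nabla v|^p\ph^p\d x\d t\le\frac1{p-1}\iint(v+\kappa)|\partial_t\ph^p|\d x\d t+pJ.
\]
By Young's inequality,
\[
J\le\frac{2-p}{2p\kappa}\iint w^{p-3}|\nabla v|^p\ph^p\d x\d t+c\,\kappa^{p-1}\iint w^\gamma|\nabla\ph|^p\d x\d t.
\]
As $J$ is finite, the two inequalities give the bound for $J$.
Finally, $\int\ph^p\d\mu\le\iint v|\partial_t\ph^p|\d x\d t+pJ$ by the definition of $\mu$.
\end{proof}

\begin{lem}\label{l.energy}
Let $1<p<2$, let $K\subset\Omega_T$ be compact, and let $v\ge0$ be a locally bounded weak supersolution in $\Omega_T$ with $\|v\|_{L^1(\Omega_T)}\le L$.
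There is a constant $C$, depending only on $n,p,K,\Omega_T$ and $L$, such that for all $k,\ell\ge1$,
\[
\iint_K|\nabla\min\{v,k\}|^p\d x\d t\le Ck
\qquad\text{and}\qquad
|K\cap\{|\nabla v|>\ell\}|\le C\ell^{-\frac p2}.
\]
\end{lem}

\begin{proof}
Take $\ph$ with $\ph=1$ on $K$.
We apply \eqref{chain} to $v_k=\min\{v,k\}$ with $\Theta(s)=ks-s^2/2$, and then \eqref{cacc} to $v_k$ with $\kappa=1$.
This gives
\[
\iint|\nabla v_k|^p\ph^p\d x\d t\le k\iint\big(v_k|\partial_t\ph^p|+p|\nabla v_k|^{p-1}\ph^{p-1}|\nabla\ph|\big)\d x\d t\le Ck.
\]
Consequently
\begin{equation}\label{split}
|K\cap\{|\nabla v|>\ell\}|\le|K\cap\{v>k\}|+Ck\ell^{-p}\qquad\text{for all }k\ge1,\ \ell>0.
\end{equation}
The first term on the right is at most $L/k$, and we choose $k=\ell^{p/2}$.
\end{proof}

Since $\frac p2>p-1$, the fluxes $A(\nabla v)$ of the supersolutions in Lemma \ref{l.energy} are uniformly integrable on $K$.

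\begin{theo}\label{t.B}
Let $1<p<2$ and let $u$ be $p$-supercaloric in $\Omega_T$. The following are equivalent:
\begin{itemize}
\item[(i)] $u\in L^1_{\loc}(\Omega_T)$,
\item[(ii)] $\sup_{t_1\le t\le t_2}\int_{\Omega'}|u(x,t)|\d x<\infty$ whenever $\Omega'\Subset\Omega$ and $0<t_1<t_2<T$.
\end{itemize}
If they hold, then \eqref{endpoints} holds, $A(\nabla u)\in L^1_{\loc}(\Omega_T)$, and there is a Radon measure $\mu$, the Riesz measure of $u$, such that
\begin{equation}\label{riesz}
\iint_{\Omega_T}\big(-u\,\partial_t\ph+A(\nabla u)\cdot\nabla\ph\big)\d x\d t=\int_{\Omega_T}\ph\d\mu\qquad\text{for every }\ph\in C_0^1(\Omega_T).
\end{equation}
If moreover $u\ge0$, then \eqref{cacc} holds for $u$.
\end{theo}

\begin{proof}
Clearly (ii) implies (i).
Assume (i).
Apart from the last one, the claims are local and are not affected by adding a constant.
We may therefore pass to a smaller cylinder and assume that $u\ge1$ and $u\in L^1(\Omega_T)$.
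There is $t>t_2$ with $u(\cdot,t)\in L^1(\Omega)$.
Lemma \ref{l.mass} and a finite covering of $\Omega'$ give (ii).

Lemma \ref{l.energy} applies to the truncations $u_k$ with a constant independent of $k$.
Hence $A(\nabla u)\in L^1_{\loc}$, and $A(\nabla u_k)\to A(\nabla u)$ in $L^1_{\loc}$ by dominated convergence.
Thus the left-hand side of \eqref{riesz} is a limit of nonnegative distributions, and so it is a Radon measure.
For $u\ge0$, the estimate \eqref{cacc} passes from $u_k$ to $u$ in the same way.

Let $K$ be compact and take the rearrangements of the restrictions to $K$.
The inequality \eqref{split} also passes to $u$.
For $0<s<|K|/2$ we use it with $k=u^*(s)\ge1$ and $\ell^p=Ck/s$, and obtain
\begin{equation}\label{rearr}
\big((\nabla u)^*(2s)\big)^p\le C\,\frac{u^*(s)}s.
\end{equation}
Therefore
\[
\int_0^{|K|}\big(s^{\frac2p}(\nabla u)^*(s)\big)^p\,\frac{\mathrm ds}s\le C\int_0^{|K|}u^*(s)\d s<\infty,
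\]
that is, $\nabla u\in L^{p/2,p}(K)$.
Next, let $\ph$ be a cutoff function with $\ph=1$ on $K$.
By the parabolic Sobolev inequality \cite[Chapter I, Proposition 3.1]{Di}, Lemma \ref{l.energy}, (ii) and the bound $u_k^p\le ku$,
\[
k^{p+\frac pn}|K\cap\{u\ge k\}|\le c\iint|\nabla(\ph u_k)|^p\d x\d t\,\Big(\sup_t\int\ph u_k\d x\Big)^{\frac pn}\le Ck .
\]
This means that $u\in L^{q,\infty}(K)$ with $q=p-1+\frac pn$.
Now \eqref{rearr} gives $\nabla u\in L^{pq/(q+1),\infty}(K)$, and $\frac{pq}{q+1}=p-\frac n{n+1}$.
\end{proof}

\begin{rem}
Let $p>p_c$.
By self-similarity, the sets $\{U_a>k\}$ and $\{|\nabla U_a|>k\}$ are bounded, and their measures are constant multiples of $k^{-(p-1+\frac pn)}$ and $k^{-(p-\frac n{n+1})}$.
The zero extension of $U_a$ thus shows that the index $\infty$ in \eqref{endpoints} cannot be replaced by a finite one.
\end{rem}

\section{Riesz measures}

We now determine which measures appear in \eqref{riesz}.
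We start with the necessary condition.

\begin{theo}\label{t.nec}
Let $1<p<2$.
The Riesz measure of a locally integrable $p$-supercaloric function is diffuse.
\end{theo}

\begin{proof}
We may assume that $p\le p_c$.
Let $u$ be such a function in $\Omega_T$, with Riesz measure $\mu$.
Let $E\subset\Omega$ be compact with $\Capa(E)=0$, and let $I\Subset I'\Subset(0,T)$ be intervals.
Define $\nu(S)=\mu((S\cap E)\times I)$ and suppose, for a contradiction, that $\nu(E)>0$.
Note that $|E|=0$, since otherwise the Lebesgue measure on $E$ would satisfy Theorem \ref{t.cap}\,(iii).

Choose an open set $\Omega'$ with $E\subset\Omega'\Subset\Omega$.
After adding a constant, we have $u\ge1$ in $\Omega'\times I'$.
Let $F(x)=\int_{I'}u(x,t)\d t$ in $\Omega'$ and $F=0$ elsewhere, so that $F\in L^1(\R^n)$.
With $\mathcal M$ the Hardy--Littlewood maximal operator, set
\[
g=\big(\mathcal M(F^\gamma)\big)^{\frac{p-1}\gamma}.
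\]
Since $\gamma<1$, the maximal function theorem in $L^{1/\gamma}$ gives $g\in L^{\frac1{p-1}}(\R^n)$.

Let $B(x,2r)\subset\Omega'$.
We apply \eqref{cacc} with $\ph(y,t)=\phi(y)\zeta(t)$.
Here $\zeta\in C_0^\infty(I')$ is fixed and equals one on $I$, and $\phi\in C_0^\infty(B(x,2r))$ equals one on $B(x,r)$, with $0\le\phi\le1$ and $|\nabla\phi|\le c/r$.
We choose
\[
\kappa=\left(\frac1{|B(x,2r)|}\int_{B(x,2r)}F^\gamma\d y\right)^{\frac1\gamma}.
\]
By H\"older's inequality, $\kappa r^n\le c\int_{B(x,2r)}F\d y$ and $\int_{I'}u^\gamma\d t\le CF^\gamma$.
Moreover, $\kappa^{p-1}\le g(x)$.
Hence
\begin{equation}\label{ball}
\nu(B(x,r))\le C_0\int_{B(x,2r)}F\d y+C_0\,r^{n-p}g(x),
\end{equation}
where $C_0$ is independent of $x$ and $r$.

We remove the first term on the right by discarding part of $E$.
Let $\Lambda=2\cdot10^nC_0$.
Since $E$ is compact and $|E|=0$, there is $r_0>0$ such that the $4r_0$-neighbourhood $O$ of $E$ is contained in $\Omega'$ and $\Lambda\int_OF\d y<\nu(E)$.
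Call a ball $B(x,2r)$ bad if $r\le r_0$, the ball $B(x,r)$ meets $E$, and
\[
\nu(B(x,10r))\le\Lambda\int_{B(x,2r)}F\d y.
\]
Let $O'$ be the union of the bad balls.
By Vitali's covering lemma there are disjoint bad balls $B(x_i,2r_i)$ such that the balls $B(x_i,10r_i)$ cover $O'$.
Bad balls lie in $O$, and so $\nu(O')\le\Lambda\int_OF\d y<\nu(E)$.
Thus the restriction $\sigma$ of $\nu$ to $E'=E\setminus O'$ is not zero.

Fix $x$ and write $m(r)=r^{p-n}\nu(B(x,r))$.
If $r\le r_0$ and $B(x,r)$ meets $E'$, then $B(x,2r)$ is not bad, and \eqref{ball} implies
\[
m(r)\le\tfrac12m(10r)+C_0\,g(x).
\]
The larger concentric balls also meet $E'$, so we can iterate until the radius exceeds $r_0$.
Since $p<n$, we have $m(r)\le r_0^{p-n}\nu(E)$ for $r>r_0$.
It follows that
\[
\M\sigma(x)\le r_0^{p-n}\nu(E)+2C_0\,g(x)\qquad\text{for every }x\in\R^n.
\]
As $\M\sigma$ vanishes outside a bounded set, it belongs to $L^{\frac1{p-1}}(\R^n)$.
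Theorem \ref{t.cap} gives $\Capa(E)>0$, a contradiction.
\end{proof}

The converse requires several lemmas.
The first is an $L^1$--$L^\infty$ estimate for solutions with zero initial values.
Its constant does not depend on the length of the time interval.
The choice of the maximum point in the proof is a well-known device from the theory of Harnack inequalities, see \cite{Di}.

\begin{lem}\label{l.sup}
Let $1<p<2$ and $B=B(x_0,r)$.
Let $h\in C(\overline B\times(-\infty,\tau])$ be a nonnegative weak solution to \eqref{eqn} that vanishes for $t\le0$.
Then
\[
\sup_{B(x_0,r/2)\times(0,\tau]}h\le c\,r^{-n}\sup_{t\le\tau}\int_Bh(x,t)\d x.
\]
\end{lem}

\begin{proof}
The function $(r-|x-x_0|)^nh(x,t)$ attains its maximum $m$ at some point $(y,s)$, and we may assume that $m>0$.
Let $\rho=\frac12(r-|y-x_0|)$ and $a=h(y,s)$, so that $m=(2\rho)^na$.
Then $h\le2^na$ in $B(y,\rho)\times(-\infty,s]$.
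The function
\[
\tilde h(x,t)=a^{-1}h(y+\rho x,s+a^{2-p}\rho^pt)
\]
is a weak solution in $B(0,1)\times(-1,0)$ with $0\le\tilde h\le2^n$ and $\tilde h(0,0)=1$.
By Theorem \ref{t.known}\,(v), we have $\tilde h(\cdot,0)\ge\frac12$ in a ball about the origin whose radius depends only on $n$ and $p$.
Therefore $m\le c\int_Bh(x,s)\d x$.
\end{proof}

Let $D$ be a ball and $0\le f\in C_0^\infty(D\times(0,\infty))$.
We denote by $v_f$ the solution to
\[
\partial_tv-\Delta_pv=f\ \text{ in }D\times\R,\qquad v=0\ \text{ on }\partial D\times\R,\qquad v=0\ \text{ for }t\le0,
\]
and by $\nu_f$ the measure on $\R^n$ with density $\int f(x,t)\d t$.
We obtain $v_f$ by regarding $-\Delta_p$ as the subdifferential in $L^2(D)$ of the functional $\frac1p\int_D|\nabla w|^p\d x$ with domain $W^{1,p}_0(D)\cap L^2(D)$.
By \cite[Theorems 3.1, 3.2 and 3.6]{Br}, $v_f$ exists and belongs to $W^{1,2}_{\loc}(\R;L^2(D))\cap L^\infty_{\loc}(\R;W^{1,p}_0(D))$.
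By the same results, the semigroup $S(t)$ of the homogeneous problem has the following property.
At every $t>0$, the map $t\mapsto S(t)w$ has a right derivative in $L^2(D)$, and this derivative equals $\Delta_pS(t)w$.

Let $v$ and $\tilde v$ be solutions with square integrable time derivatives and right-hand sides $f$ and $\tilde f$, and assume that $(v-\tilde v)_+$ has zero lateral values.
Testing with $H_\delta(v-\tilde v)$ gives
\begin{equation}\label{contraction}
\int_D(v-\tilde v)_+(x,t)\d x\le\int_D(v-\tilde v)_+(x,s)\d x+\int_s^t\int_D(f-\tilde f)_+\d x\d t',\qquad s<t.
\end{equation}
In particular, $S(t)$ is a contraction in $L^1(D)$, and $v_f$ increases with $f$ and with $D$.
Moreover, $0\le v_f\le t_+\|f\|_{L^\infty}$ and $\|v_f(\cdot,t)\|_{L^1}\le\|f\|_{L^1}$.
By Theorem \ref{t.known}\,(v), $v_f$ is continuous in $D\times\R$.
We extend it by zero outside $D$.

\begin{lem}\label{l.local}
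Let $1<p<2$, $v=v_f$ and $t>0$.
If $B(x,3r)\Subset D$, then
\begin{equation}\label{localmass}
\int_{B(x,r)}v(y,t)\d y\le\int_0^t\int_{B(x,3r)}f\d y\d s+c\,r^dt^{\frac1{2-p}}.
\end{equation}
If $B(x,R)\Subset D$, then
\begin{equation}\label{potential}
\W^R[v(\cdot,t)](x)\le c\,\W^{2R}\nu_f(x)+c\left(R^{p-n}\|f\|_{L^1}\right)^{\frac1{p-1}}.
\end{equation}
\end{lem}

\begin{proof}
Fix $\tau>t$.
For a ball $B\Subset D$, let $h$ be the solution to \eqref{eqn} in $B\times(-1,\tau)$ with boundary values $v$.
By comparison, $0\le h\le v$.
Thus $h$ vanishes for $t\le0$, and we extend it by zero to all earlier times.
By \eqref{L1comp},
\begin{equation}\label{vh}
\int_B(v-h)(y,s)\d y\le\int_0^s\int_Bf\d y\d s'\le\nu_f(B),\qquad0\le s\le\tau.
\end{equation}
To obtain \eqref{localmass}, take $B=B(x,3r)$ and apply Theorem \ref{t.known}\,(vi) to $h$ at the times $t$ and $0$.

For \eqref{potential}, let
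\[
a(r)=r^{p-n}\sup_{s\le\tau}\int_{B(x,r)}v(y,s)\d y\qquad\text{and}\qquad b(r)=r^{p-n}\nu_f(B(x,r)).
\]
Take $B=B(x,r)$ with $r\le R$, and let $0<\delta\le\frac12$.
By \eqref{vh}, Lemma \ref{l.sup} and $h\le v$,
\[
a(\delta r)\le c\,\delta^pa(r)+\delta^{p-n}b(r).
\]
Fix $\delta=\delta(n,p)$ with $c\,\delta^p\le\frac12$, and put $r_j=\delta^jR$.
Iteration gives $a(r_j)\le2^{-j}a(R)+c\sum_{i<j}2^{i-j}b(r_i)$.
By Young's inequality for convolutions,
\[
\sum_{j\ge0}a(r_j)^{\frac1{p-1}}\le c\,a(R)^{\frac1{p-1}}+c\sum_{j\ge0}b(r_j)^{\frac1{p-1}}.
\]
The left-hand side of \eqref{potential} is bounded by a multiple of the sum on the left.
The sum on the right is at most $c\,\W^{2R}\nu_f(x)$, and $a(R)\le R^{p-n}\|f\|_{L^1}$.
\end{proof}

The next estimate is the key to the existence proof.
Up to a small error in $L^1$, it bounds $v_f$ by a function that depends on $f$ only through its spatial projection.

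\begin{lem}\label{l.key}
Let $1<p<2$, let $K\subset D$ be compact and let $\|f\|_{L^1}\le L$.
There is $C=C(n,p,D,K,L)$ such that for all $\eta,\tau>0$,
\[
\int_0^\tau\int_K\Big(v_f-C\eta^{-\frac2{p-1}}\big(1+\W^1\nu_f\big)\Big)_+\d x\d t\le c\,(1+\tau)L\eta.
\]
\end{lem}

\begin{proof}
We first recall the argument of B\'enilan and Crandall \cite{BC}.
Let $w_0\in L^2(D)$, $\theta>1$ and $\beta=\theta^{-1/(2-p)}$.
By homogeneity, $S(\theta\eta)w_0=\beta^{-1}S(\eta)(\beta w_0)$.
Since $S(\eta)$ is an $L^1$ contraction with $S(\eta)0=0$, we obtain
\[
\|S(\theta\eta)w_0-S(\eta)w_0\|_{L^1}\le2(1-\beta)\|w_0\|_{L^1}.
\]
Dividing by $(\theta-1)\eta$ and letting $\theta\to1$ gives
\begin{equation}\label{BC}
\|\Delta_pS(\eta)w_0\|_{L^1}\le\frac2{(2-p)\eta}\|w_0\|_{L^1}.
\end{equation}

Fix $t>0$.
Write $v=v_f(\cdot,t)$ and $w=S(\eta)\big(v_f(\cdot,t-\eta)\big)$.
By \eqref{contraction} and \eqref{BC},
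\[
\|v-w\|_{L^1}\le e(t):=\int_{t-\eta}^t\int_Df\d x\d s\qquad\text{and}\qquad\|\Delta_pw\|_{L^1}\le\frac{cL}\eta.
\]
Let $z\in W^{1,p}_0(D)$ solve $-\Delta_pz=\eta^{-2}v$.
By the monotonicity of $A$,
\[
\int_D\big(-\Delta_pw-\eta^{-2}v\big)H_\delta(w-z)\d x=\int_D\big(A(\nabla w)-A(\nabla z)\big)\cdot\nabla H_\delta(w-z)\d x\ge0.
\]
Letting $\delta\to0$, we find that $\int_{\{w>z\}}v\d x\le\eta^2\|\Delta_pw\|_{L^1}\le cL\eta$.
We have $(v-z)_+\le v$ in $\{w>z\}$ and $(v-z)_+\le|v-w|$ in $\{w\le z\}$.
Hence
\begin{equation}\label{vz}
\int_D(v-z)_+\d x\le cL\eta+e(t).
\end{equation}

Choose $R\le\frac12$ such that $B(x,R)\Subset D$ for all $x\in K$.
We estimate $z$ by \eqref{wolff}, using \eqref{potential} for the radii below $R$ and $\|v\|_{L^1}\le L$ for the larger radii.
This gives
\[
z\le c\,\eta^{-\frac2{p-1}}\W^{2\operatorname{diam}D}v\le C\eta^{-\frac2{p-1}}\big(1+\W^1\nu_f\big)\quad\text{in }K.
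\]
We insert this in \eqref{vz} and integrate in $t$, noting that $\int_0^\tau e(t)\d t\le L\eta$.
\end{proof}

Let $\rho_j$ be a standard mollifier supported in $B(0,1/j)$, and let $\chi_j\in C_0^\infty(0,1/j)$ be nonnegative with integral one.

\begin{lem}\label{l.compact}
Let $1<p<2$ and $D=B(0,R)$.
Let $\sigma$ be a finite measure with compact support in $B(0,R-1)\times[0,\infty)$, whose spatial projection $\nu$ satisfies $\W^1\nu\in L^1(\R^n)$.
If $f_j=\sigma*(\rho_j\otimes\chi_j)$, then the sequence $v_j=v_{f_j}$ is relatively compact in $L^1_{\loc}(D\times\R)$.
\end{lem}

\begin{proof}
We have $\nu_{f_j}=\nu*\rho_j$.
Since $\frac1{p-1}>1$, Jensen's inequality gives $\W^1\nu_{f_j}\le(\W^1\nu)*\rho_j$, and the right-hand side converges in $L^1(\R^n)$.
Thus the functions $\W^1\nu_{f_j}$ are uniformly integrable.
As $\eta$ is arbitrary in Lemma \ref{l.key}, the functions $v_j$ are uniformly integrable on compact subsets of $D\times\R$.

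Let $K\subset D\times\R$ be compact and let $K'\subset D\times\R$ be a compact neighbourhood of $K$.
We mollify in space and write $v_j=\min\{v_j,k\}+(v_j-k)_+$.
For large $i$, Lemma \ref{l.energy} gives
\[
\|v_j-v_j*\rho_i\|_{L^1(K)}\le2\|(v_j-k)_+\|_{L^1(K')}+Ck^{\frac1p}/i.
\]
Hence $v_j*\rho_i\to v_j$ in $L^1(K)$ as $i\to\infty$, uniformly in $j$.
Furthermore,
\[
\partial_t(v_j*\rho_i)=f_j*\rho_i+\div\big(A(\nabla v_j)*\rho_i\big),
\]
and $A(\nabla v_j)$ is bounded in $L^1(K')$ by Lemma \ref{l.energy}.
For fixed large $i$, the sequence $v_j*\rho_i$ is therefore bounded in the space-time Sobolev space $W^{1,1}$ near $K$.
The claim follows from Rellich's theorem.
\end{proof}

We can now characterize the Riesz measures.

\begin{theo}\label{t.main}
Let $1<p<2$ and let $\Omega\subset\R^n$ be open.
Let $\mu$ be a Radon measure on $\Omega\times(-\infty,T)$ that vanishes on $\Omega\times(-\infty,0)$.
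The following are equivalent:
\begin{itemize}
\item[(i)] $\mu$ is the Riesz measure of a nonnegative, locally integrable $p$-supercaloric function in $\Omega\times(-\infty,T)$ that vanishes for $t\le0$,
\item[(ii)] $\mu(E\times[0,T))=0$ for every compact set $E\subset\Omega$ with $C_{p,\frac1{2-p}}(E)=0$.
\end{itemize}
\end{theo}

\begin{proof}
(i) $\implies$ (ii): This is Theorem \ref{t.nec}.

(ii) $\implies$ (i): Let $Q=\Omega\times(-\infty,T)$.
We split $\mu$ into countably many measures with compact support in $\Omega\times[0,T)$.
The spatial projection $\nu$ of each piece is diffuse, so that $\V\nu<\infty$ $\nu$-almost everywhere by Lemma \ref{l.diffuse}.
We split the piece further by restricting it to the sets $\{l-1\le\V\nu<l\}\times\R$, $l=1,2,\dots$.
By the second part of Lemma \ref{l.diffuse}, the projections of these restrictions have integrable potentials $\W^1$, and this property is preserved by finite sums.
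Taking partial sums, we obtain measures $\mu_i$ that increase to $\mu$ and satisfy the assumptions of Lemma \ref{l.compact} in balls $D_i=B(0,R_i)$, where $R_i$ increases to infinity.

Let $f_{ij}=\mu_i*(\rho_j\otimes\chi_j)$ and let $v_{ij}$ be the corresponding solution in $D_i\times\R$.
Then $v_{ij}\le v_{i+1,j}$.
By Lemma \ref{l.compact} and a diagonal argument, there is a subsequence of the indices $j$ along which $v_{ij}\to w_i$ in $L^1_{\loc}(D_i\times\R)$ for every $i$.
The sequence $w_i$ is increasing.
If $B(x,4r)\Subset\Omega$, $0<\tau<T$ and $i$ is large, then \eqref{localmass} gives
\[
\int_0^\tau\int_{B(x,r)}w_i\d y\d t\le\tau\mu\big(B(x,4r)\times[0,\tau]\big)+c\,r^d\tau^{1+\frac1{2-p}}.
\]
By monotone convergence, $w_i$ converges in $L^1_{\loc}(Q)$ to a function $u\ge0$ that vanishes for $t<0$.
Choose $j(i)\ge i$ so large that $v_i=v_{i,j(i)}$ converges to $u$ in $L^1_{\loc}(Q)$.
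After passing to a subsequence, it also converges almost everywhere.
The right-hand sides $f_i=f_{i,j(i)}$ are bounded in $L^1_{\loc}(Q)$ and converge weakly to $\mu$ in $Q$.

By Theorem \ref{t.known}\,(ii), $\min\{u,k\}$ is a weak supersolution for every $k$.
Since $\min\{u_*,k\}=(\min\{u,k\})_*$, parts (iv) and (i) of that theorem show that $u_*$ is $p$-supercaloric and equals $u$ almost everywhere.
We replace $u$ by $u_*$, which vanishes for $t\le0$.

It remains to pass to the limit in the flux.
Let $K\subset Q$ be compact and let $\ph\in C_0^\infty(Q)$ be nonnegative with $\ph=1$ on $K$.
We test the difference of the equations for $v_i$ and $v_l$ with $\ph\max\{-\delta,\min\{v_i-v_l,\delta\}\}$.
For large $i$ and $l$, Lemma \ref{l.energy} gives
\begin{align*}
&\iint_{K\cap\{|v_i-v_l|<\delta\}}\big(A(\nabla v_i)-A(\nabla v_l)\big)\cdot(\nabla v_i-\nabla v_l)\d x\d t\\
&\qquad\le\delta\iint\Big((f_i+f_l)\ph+|v_i-v_l||\partial_t\ph|+|A(\nabla v_i)-A(\nabla v_l)||\nabla\ph|\Big)\d x\d t\le C\delta.
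\end{align*}
Where $|\nabla v_i|,|\nabla v_l|\le\ell$ and $|\nabla v_i-\nabla v_l|>\eps$, the integrand on the left is at least some $m(\eps,\ell)>0$.
Using Lemma \ref{l.energy} again, we get
\[
|K\cap\{|\nabla v_i-\nabla v_l|>\eps\}|\le C\ell^{-\frac p2}+\frac{C\delta}{m(\eps,\ell)}+|K\cap\{|v_i-v_l|\ge\delta\}|.
\]
We choose first $\ell$ large, then $\delta$ small, and then $i,l$ large.
This shows that $\nabla v_i$ converges locally in measure.
The limit equals $\nabla u$ almost everywhere in each set $\{u<k\}$, because $\nabla\min\{v_i,k\}\to\nabla u_k$ weakly in $L^p_{\loc}(Q)$.
The fluxes are locally uniformly integrable, and so $A(\nabla v_i)\to A(\nabla u)$ in $L^1_{\loc}(Q)$.
Letting $i\to\infty$ in the equation for $v_i$ gives \eqref{riesz} in $Q$.
\end{proof}

\begin{cor}\label{c.main}
Let $1<p<2$ and let $\mathcal S$ be the class of nonnegative, locally integrable $p$-supercaloric functions in $\Omega_T$.
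\begin{itemize}
\item[(i)] A Radon measure $\mu$ on $\Omega_T$ is the Riesz measure of some $u\in\mathcal S$ if and only if it is diffuse and $\mu(K\times(0,\tau))<\infty$ for all compact $K\subset\Omega$ and all $\tau<T$.
\item[(ii)] Let $\nu$ be a Radon measure on $\Omega$. There is $u\in\mathcal S$ that solves \eqref{eqn} in the sense of distributions and satisfies
\[
\operatorname*{ess\,lim}_{t\to0}\int_\Omega u(x,t)\phi(x)\d x=\int_\Omega\phi\d\nu\qquad\text{for every }\phi\in C_0^\infty(\Omega)
\]
if and only if $\nu$ is diffuse.
\end{itemize}
\end{cor}

\begin{proof}
Let $u\in\mathcal S$.
By Lemma \ref{l.mass}, the zero extension of $u$ is locally integrable in $\Omega\times(-\infty,T)$.
Its Riesz measure is therefore a diffuse Radon measure on that cylinder.
It has the form $\mu+\nu\otimes\delta_0$, where $\mu$ is the Riesz measure of $u$ in $\Omega_T$.
If $\mu=0$, then \eqref{riesz} gives
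\[
\int_\Omega u(x,t)\phi(x)\d x=\int_\Omega\phi\d\nu-\int_0^t\int_\Omega A(\nabla u)\cdot\nabla\phi\d x\d s
\]
for almost every $t>0$, so that $\nu$ is the initial value of $u$.
This proves the necessity in both claims.
For the sufficiency, apply Theorem \ref{t.main} to $\mu$ and to $\nu\otimes\delta_0$, respectively.
\end{proof}

The existence theorem also shows that the subcritical gradient estimate is optimal.

\begin{example}\label{ex.gradient}
Let $1<p\le p_c$.
We construct a locally integrable $p$-supercaloric function $u$ with $\nabla u\notin L^{p/2,b}_{\loc}$ for every $b<p$.
Let
\[
m_j=\frac1{(j+2)\log^2(j+2)},\qquad N_j=2^{jd}m_j^{-\frac{p-1}{2-p}},\qquad s_j=2^{-jn}N_j .
\]
The ratios $N_{j+1}/N_j$ are at least one and tend to $2^d<2^n$.
Hence there are integers $e_j$ with $e_0=0$ and $0\le e_{j+1}-e_j\le n$ such that $2^{e_j}$ is comparable to $N_j$.
Starting from the closed unit cube, we keep $2^{e_{j+1}-e_j}$ dyadic children of every cube kept in generation $j$.
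This defines a compact set $E$ and its natural probability measure $\nu$.
We have $\nu(B(x,2^{-j}))\le C/N_j$, and the $2^{-j}$-neighbourhood $E_j$ of $E$ satisfies $|E_j|\le Cs_j$.
Thus $\V\nu\le C\sum_jm_j<\infty$, and $\nu$ is diffuse by Lemma \ref{l.diffuse}.
By Corollary \ref{c.main}, the measure $\nu\otimes\mathrm dt$ is the Riesz measure of some $u\in\mathcal S$ in $\R^n\times(0,T)$.

Fix a nonnegative $\zeta\in C_0^\infty(0,T)$ with integral one.
Let $F$ be the restriction of $|\nabla u|^{p-1}$ to $K=\overline{E_0}\times\operatorname{supp}\zeta$, and let $F^{**}(s)=\frac1s\int_0^sF^*$.
We test \eqref{riesz} with $\phi_j(x)\zeta(t)$, where $\phi_j\in C_0^\infty(E_j)$, $0\le\phi_j\le1$, $\phi_j=1$ on $E$ and $|\nabla\phi_j|\le c\,2^j$.
This gives
\[
1\le\int_0^T\int_{E_j}u|\zeta'|\d x\d t+C2^js_jF^{**}(s_j).
\]
The first term on the right tends to zero.
With $a=\frac p{2(p-1)}>1$, we obtain for large $j$ that
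\[
Cs_j^{\frac1a}F^{**}(s_j)\ge2^{-j}s_j^{-\frac{2-p}p}=m_j^{\frac{p-1}p}.
\]
Suppose that $\nabla u\in L^{p/2,b}(K)$ for some $b<p$.
We may assume that $b\ge p-1$.
Then $F\in L^{a,b/(p-1)}$, and by Hardy's inequality $\int_0^\infty(s^{1/a}F^{**}(s))^{b/(p-1)}\,\mathrm ds/s<\infty$.
Since $s_{j+1}/s_j\to2^{-p/(2-p)}$, it follows that $\sum_jm_j^{b/p}<\infty$, which is false.
\end{example}

\section{Singularities of infinite mass}

It remains to describe the functions that are not locally integrable.
In the subcritical case they can be arbitrarily close to being so.

\begin{example}\label{ex.nogap2}
Let $1<p\le p_c$ and let $\Psi\colon[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $\Psi(0)=0$ and $\Psi(s)/s\to0$ as $s\to\infty$.
The functions $w_k$ of Example \ref{ex.nogap} satisfy $\int_B\Psi(w_k)\d x\to0$.
Choose $k_j$ with $N_{k_j}\ge2^j$ and $\int_B\Psi(w_{k_j})\d x\le2^{-j}$.
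Then $u=\sum_jw_{k_j}$ is $p$-supercaloric and is not locally integrable, while $\Psi(u)$ is locally integrable by subadditivity.
In particular, $u$ may belong to $L^q_{\loc}$ for every $q<1$.
\end{example}

For $p>p_c$ we use the following consequence of the weak Harnack inequality, which is a special case of \cite[Lemma 4.5]{GKM}.

\begin{lem}\label{l.GKM}
Let $p_c<p<2$, let $u\ge0$ be $p$-supercaloric in $\Omega_T$, and let $(x_0,t_0)\in\Omega_T$.
Assume that $\int_{B(x_0,r)}u(x,t)\d x=\infty$ for all small $r>0$ and all $t\in(t_0,T)$.
Then
\[
\liminf_{\substack{(x,t)\to(x_0,s)\\t>s}}|x-x_0|^{\frac p{2-p}}u(x,t)>0\qquad\text{for every }s\in(t_0,T).
\]
\end{lem}

We improve this to the best constant by a comparison with Barenblatt solutions of large mass.
That $U_0$ should be the least strong singularity is suggested by the work of Chasseigne and V\'azquez \cite{CV} on solutions of fast diffusion equations.

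\begin{theo}\label{t.M}
Let $1<p<2$ and let $u$ be $p$-supercaloric in $\Omega_T$. The following are equivalent:
\begin{itemize}
\item[(i)] $u\notin L^1_{\loc}(\Omega_T)$,
\item[(ii)] there is $(x_0,t_0)\in\Omega_T$ such that $\int_{B(x_0,r)}u(x,t)\d x=\infty$ whenever $B(x_0,r)\Subset\Omega$ and $t_0<t<T$.
\end{itemize}
If $p>p_c$, they are also equivalent to each of the following:
\begin{itemize}
\item[(iii)] there is $(x_0,t_0)\in\Omega_T$ such that, with $c_*$ as in \eqref{ipss},
\[
\liminf_{x\to x_0}|x-x_0|^{\frac p{2-p}}u(x,t)\ge\big(c_*(t-t_0)\big)^{\frac1{2-p}}\qquad\text{for every }t\in(t_0,T),
\]
\item[(iv)] $u\notin L^{\frac np(2-p)}_{\loc}(\Omega_T)$.
\end{itemize}
Every point that satisfies {\rm(ii)} also satisfies {\rm(iii)}, and equality holds in {\rm(iii)} for the zero extension of $U_0(x-x_0,t-t_0)$.
\end{theo}

\begin{proof}
(i) $\implies$ (ii): There is a point $(x_0,t_0)$ in no neighbourhood of which $u$ is integrable.
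Suppose that the integral in (ii) is finite for some $r$ and some $t>t_0$.
After adding a constant, we may apply Lemma \ref{l.mass} in a smaller cylinder.
It shows that $\int_{B(x_0,r/4)}|u(x,s)|\d x$ is bounded for $s$ near $t_0$, which is a contradiction.

(ii) $\implies$ (i): This is Fubini's theorem.

(ii) $\implies$ (iii): We may assume that $x_0=0$.
Fix $t_0<t<t'<T$ and a ball $B=B(0,R)\Subset\Omega$.
Adding a constant does not change the lower limit in (iii), so we may assume that $u\ge0$ in a neighbourhood of $\overline B\times[t_0,t']$.
By Lemma \ref{l.GKM}, there are times $t_1\in(t_0,t)$, arbitrarily close to $t_0$, for each of which there are $\eps,\rho>0$ with
\[
u(x,t_1)\ge\eps|x|^{-\frac p{2-p}}\qquad\text{for }0<|x|<\rho.
\]
Let $\kappa=(c_*(t'-t_0)R^{-p})^{1/(2-p)}$.
Choose $\eta\in(0,t_1-t_0)$ so small that $c_*\eta\le\eps^{2-p}$ and $U_0(x,\eta)\le\kappa$ for $|x|\ge\rho$.
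For $a>0$, consider the solution
\[
v(x,s)=U_a(x,s-t_1+\eta)-\kappa\qquad\text{in }\overline B\times[t_1,t'].
\]
Since $U_a\le U_0$, we have $v\le0$ on $\partial B\times[t_1,t']$ and $v_+(x,t_1)\le u(x,t_1)$ for $x\ne0$.

Let $h_i$ be the solution in $B\times(t_1,t')$ with zero lateral values and initial values $\min\{1,i|x|\}\,v_+(x,t_1)$.
Then $0\le h_i\le u$, and $\int_B(v-h_i)_+(x,t)\d x\to0$ by \eqref{L1comp}.
The functions $h_i$ are uniformly bounded, and hence locally equicontinuous by Theorem \ref{t.known}\,(v).
It follows that $v(x,t)\le u(x,t)$ for every $x\in B$.
Letting $a\to0$, we obtain
\[
u(x,t)\ge U_0(x,t-t_1)-\kappa\qquad\text{for }0<|x|<R.
\]
We multiply by $|x|^{p/(2-p)}$ and let first $x\to0$ and then $t_1\to t_0$.

(iii) $\implies$ (iv): For every $t>t_0$, the function $|u(\cdot,t)|^{\frac np(2-p)}$ is bounded from below near $x_0$ by a positive multiple of $|x-x_0|^{-n}$.

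(iv) $\implies$ (i): This is H\"older's inequality, since $\frac np(2-p)<1$ for $p>p_c$.
\end{proof}

\end{document}
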